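\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,booktabs,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\A}{\mathbb A}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bW}{\mathbf W}
\newcommand{\cD}{\mathcal D}
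\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lm}{\mathrm L}
\newcommand{\Mot}{\mathrm M}
\newcommand{\piA}{\pi^{\Aone}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Homotopy sheaves of semisimple groups]
{Homotopy sheaves of semisimple groups\\ and compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple group, possibly anisotropic, over a field of characteristic zero. We determine the rational $\Aone$-homotopy sheaves of $G$ in every degree. Each is an extension of motivic cohomology sheaves of Gross's motive by a Witt sheaf, whose stalk at an ordering is read from the homotopy of the compact dual symmetric space. For split groups the Witt part is identified after inverting only two. Over a number field we deduce that the discrete group of rational points and its motivic localization have the same rational group homology. This extends the motivic Matsumoto theorem, rationally, to all degrees. We also show that, over a field that is not formally real, a split simple group is a product of punctured affine spaces at every prime above its Coxeter number. The main tool is a descent principle for birationally trivial objects. It also expresses the rational $\Aone$-homology of any smooth rational variety through its Suslin homology and its real and complex points.
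\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rational homotopy groups of a compact Lie group are given by the degrees of its Weyl group, and at large primes the group is a product of spheres. For an algebraic group, the corresponding invariants are the $\Aone$-homotopy sheaves. They depend on the arithmetic of the base field and on its orderings. In this paper we determine them rationally in all degrees, and we identify the contribution of the orderings away from an explicit finite set of primes.

Let $k$ be a field of characteristic zero and $G$ a simply connected semisimple $k$-group. An ordering $\alpha$ of $k$ determines a real form of $G$. Write $\theta$ for its complex conjugation, and choose a $\theta$-stable maximal compact subgroup $G_c\subset G(\CC)$. Then $K=G_c^\theta$ is maximal compact in $G(\R)$, and
\[
 S_\alpha=G_c/K
\]
is the compact dual symmetric space. The involution $\theta$ acts on it as the geodesic symmetry at the base point.

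For split simple $G$, Morel and Sawant proved that $\piA_1(G)$ is $\bK_2^{\mathrm{MW}}$ in symplectic type and $\bK_2^{\mathrm M}$ otherwise \cite{MS}. This is the motivic form of Matsumoto's theorem \cite{Mat}, and the Witt contribution appears exactly when $\pi_1(K)$ is infinite. H.~Liu and T.~Liu computed the underlying cellular complex in all degrees and showed that it realizes to a cellular complex of $K$ \cite{LL}.

One might expect $K$ to govern the Witt contribution to the higher homotopy sheaves as well. It does not. For $SL_2$ the group $K$ is a circle, yet the description of $\piA_2(SL_2)$ in \cite{AF} involves the Witt ring. In the stable range the homotopy sheaves of $SL_N$ are Quillen $K$-theory sheaves, with no Witt contribution, although $SO(N)$ has rational homotopy there. The correct space is $S_\alpha$. The two answers agree in degree one because $\pi_2(S_\alpha)=\pi_1(K)$.

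\subsection*{Main results and unifying structure}

Put $\Lambda=\Z[\frac12]$ if $G$ is split. In general, invert also the order of the automorphism group of the root system. We construct a map of motivic spaces $\cX\to\cY$. The source has homotopy sheaves $\piA_n(G)\otimes\Lambda$, and the target is obtained from it by imposing descent along $k[i]/k$. Over $\R$, realization gives a homotopy Cartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
 \cX(\R)\arrow[r]\arrow[d]&\cY(\R)\arrow[d]\\
 K_\Lambda\arrow[r]&(G_c)_\Lambda^{+},
\end{tikzcd}
\end{equation}
whose lower right corner has homotopy groups $(\pi_*(G_c)\otimes\Lambda)^\theta$. The fiber of $\cX\to\cY$ is therefore topological, while $\cY$ is rationally described by motives. This leads to three results.

First, Theorem~\ref{thm:witt} identifies the fiber. For split $G$, with compact dual $S$, it gives
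\[
 [S^n\wedge\Gm^{\wedge j},G]_{\Aone}\otimes_{GW(k)}W(k)[\tfrac12]
 \cong W(k)\otimes\pi_{n+1}(S)[\tfrac12]^\theta
 \qquad(n,j\ge1).
\]

Second, Theorem~\ref{thm:rational} gives, for every $G$ and $n\ge1$, an exact sequence
\begin{equation}\label{eq:intro}
 0\to\bW_{A_n}\otimes\Q\to\piA_n(G)\otimes\Q\to
 \bigoplus_{d\ge2}\bH^{2d-1-n}\bigl(V_d^\vee(d)\bigr)\to0 .
\end{equation}
Here $V_d$ is the Galois representation on the indecomposable Weyl invariants of degree $d$, and $\bH^*$ denotes motivic cohomology sheaves. The first term is the Witt sheaf attached to a sheaf $A_n$ on the space of orderings, with stalks $(\pi_{n+1}(S_\alpha)\otimes\Lambda)^\theta$.

Third, let $F$ be a number field and $\Lm G$ the motivic localization of $G$. Theorem~\ref{thm:number} shows that
\[
 H_*(G(F),\Q)\xrightarrow{\ \sim\ }H_*\bigl(B(\Lm G)(F),\Q\bigr).
\]
For split $G$ this is weak homotopy invariance with rational coefficients, and it yields
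\[
 \pi_{n+1}\bigl(BG(F)^+\bigr)\otimes\Q\cong\piA_n(G)(F)\otimes\Q
 \qquad(n\ge1).
\]

There are two complements. Theorem~\ref{thm:varieties} is the analogue of \eqref{eq:intro} for the $\Aone$-homology of an arbitrary smooth rational variety. Theorem~\ref{thm:regular} decomposes every split simple group into punctured affine spaces at primes above the Coxeter number, when $k$ is not formally real.

We prove nothing at the prime two, and we do not determine the torsion in the homotopy sheaves of $\cY$. The motivic cohomology sheaves in \eqref{eq:intro} are taken as they are, so no vanishing conjecture is assumed.

\subsection*{The descent principle}

Unstable homotopy sheaves do not come with transfers, so even rational Galois descent needs proof. We use the following substitute (Proposition~\ref{prop:descent}). Suppose that a complex is birationally trivial and vanishes over an extension of invertible degree. Then it is pulled back from the space of orderings of $k$. A semisimple group need not be birationally trivial, but a norm from its generic maximal torus shows that a power map is birationally null. Inverting that map brings all groups within reach of the principle.

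\subsection*{Relation to previous work}

Asok, Fasel and Hopkins \cite{AFH} treated fields that are not formally real. They decomposed $SL_N$ into spheres after inverting $(N-1)!$ and showed that $\A^d-0$ is rationally a motivic Eilenberg--Mac Lane space. This gives \eqref{eq:intro} for $SL_N$ over such fields. Here we allow all types, all forms and all fields of characteristic zero. Their decomposition is used only in Section~\ref{sec:regular}, where the induction follows the classical arguments of Serre and Kumpel \cite{Serre,Kum}. The rational motive of a reductive group is known from Gross and Biglari \cite{Gross,Big}.

The description of $\rho$-periodic objects is Bachmann's theorem \cite{Bac}. The use of Morel's Pontryagin--Thom transfer to prove descent appears in \cite{ABEH}. Related transfer and conservativity results for Tate-twisted $S^1$-spectra are due to Levine and to Bachmann--Yakerson \cite{Lev10,BY}. The gluing in Lemma~\ref{lem:power} is modelled on Balwe--Sawant \cite{BS}, and the map $g\mapsto g\bar g$ comes from the circle of ideas in Harris \cite{Har}.

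The real cohomology of $G(F)$ was computed by Borel and Yang \cite{BoY}; our contribution is the motivic side and the comparison. Hutchinson and Wendt showed that weak homotopy invariance fails integrally over number fields, already for $SL_2$ in degree three \cite{HW}. Thus Theorem~\ref{thm:number} cannot hold with integral coefficients.

\section{Homology sheaves and periodic objects}\label{sec:prelim}

Throughout, $k$ has characteristic zero and $\Lambda$ is a subring of $\Q$ containing $\frac12$. A space is a Nisnevich sheaf of $\infty$-groupoids on smooth $k$-schemes, and $\Lm$ is $\Aone$-localization. Let $\cD=\cD(k,\Lambda)$ be the derived $\infty$-category of $\Aone$-local complexes of Nisnevich sheaves of $\Lambda$-modules. We do not invert $\Gm$. Write $C(Y)\in\cD$ for the chains on $Y$ and $\widetilde C(Y)$ for reduced chains, and put $\TT=\widetilde C(\Gm)$. Adding transfers defines the effective Voevodsky motive $\Mot(E)$ of $E\in\cD$, which we also regard as a complex of sheaves.

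We use the following results of Morel \cite{Mor}.
\begin{enumerate}
\item[(M1)] Localization preserves connective complexes. A complex is $\Aone$-local if and only if its homology sheaves are strictly $\Aone$-invariant. Such sheaves are unramified and are closed under kernels, cokernels and extensions. The contraction $E_{-1}=\underline{\Hom}(\TT,E)$ commutes with passage to homology sheaves.
\item[(M2)] If $G$ is a group, then $\piA_n(G)$ is strictly $\Aone$-invariant for $n\ge1$.
\item[(M3)] For $b\ge1$ one has $\bH_0(\TT^{\otimes b})=\bK_b^{\mathrm{MW}}\otimes\Lambda$. Hence $\Hom(\TT^{\otimes a},\TT^{\otimes b})=K^{\mathrm{MW}}_{b-a}(k)\otimes\Lambda$, compatibly with composition and with tensoring by $\TT$.
\end{enumerate}
By (M1), if $N$ is $n$-connective, then $\bH_n(\Lm N)$ is the universal strictly $\Aone$-invariant sheaf receiving $\bH_n(N)$.

These constructions commute with extension of the base field. Direct image along a finite \'etale map is exact and commutes with $\Lm$; see \cite[Proposition~2.11]{BH}. Put $k[i]=k[t]/(t^2+1)$ and let $f:\Spec k[i]\to\Spec k$. For a sheaf or complex $E$, let $E^+$ be the summand of $f_*f^*E$ fixed by conjugation. The natural map $E\to E^+$ becomes an isomorphism over $k[i]$, and $E^+\to E^{++}$ is an isomorphism.

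\subsection{Periodic objects}

Let $\rho:\Lambda\to\TT$ be given by $-1\in k^\times$. The idempotents $e_\pm=(1\pm\ang{-1})/2$ split $\TT$ as $\TT^+\oplus\TT^-$. Call $E$ \emph{periodic} if $\rho^*:E_{-1}\to E$ is an isomorphism. By (M1), this holds if and only if all homology sheaves of $E$ are periodic.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item $\TT^-\otimes\TT^+=0$ and $\TT^-\otimes\Cone(\rho)=0$.
\item $E$ is periodic if and only if $E\otimes\Cone(\rho)=0$.
\item If $k'/k$ is finite of degree invertible in $\Lambda$, then $\TT^+$ is a retract of $\TT\otimes C(\Spec k')$.
\item Let $j\ge1$. For periodic $E$ one has $e_+E_{-j}=0$. For every $E$ one has $e_-(E^+)_{-j}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M3), the endomorphisms $e_\pm\otimes1$ and $1\otimes e_\pm$ of $\TT^{\otimes2}$ coincide. This gives the first equality. The relations $\eta\rho=\rho\eta=-2e_-$ and $e_+\rho=0$ show that $1\otimes\rho:\TT\to\TT^{\otimes2}$ is invertible on the minus parts and zero on the plus parts. This proves (1), and it shows that $\TT^-$ is the colimit of $\Lambda\to\TT\to\TT^{\otimes2}\to\cdots$.

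The cone of $\Lambda\to\TT^-$ therefore lies in the localizing ideal generated by $\Cone(\rho)$, and $\TT^-$ annihilates that ideal. So $\TT^-$ is an idempotent algebra and $-\otimes\TT^-$ is the localization onto periodic objects. This proves (2) and the first part of (4). The second part holds because $\ang{-1}=1$ over $k[i]$.

For (3), realize $\Spec k'$ as a closed point $x\in\Aone$. Purity gives pointed maps
\[
 \mathbb P^1\to\mathbb P^1/(\mathbb P^1-x)\simeq\mathbb P^1\wedge(\Spec k')_+\to\mathbb P^1 .
\]
The composite acts on $\TT[1]$ by an element $q\in GW(k)$. Its rank is $[k':k]$, as one sees over $\bar k$. Since $2e_+$ is the hyperbolic plane, $qe_+=[k':k]e_+$.
\end{proof}

On periodic objects $\TT$ is already invertible. Bachmann's theorem \cite[Theorem~35]{Bac}, in its form for the $\Aone$-derived category, therefore identifies them with the derived category of sheaves of $\Lambda$-modules on the space of orderings $\Sper k$. A sheaf $A$ on $\Sper k$ corresponds to the periodic sheaf
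\[
 \bW_A(X)=H^0(\Sper X,A),
\]
where $\Sper X$ is the real spectrum. The stalk $A_\alpha$ is the value of $\bW_A$ on the real closure $k_\alpha$. For constant $A$, the signature identifies $\bW\otimes A$ with $\bW_A$, where $\bW$ is the Witt sheaf. Periodic objects vanish over fields that are not formally real.

\subsection{Real realization}

Suppose that $k\subset\R$ is real closed. Let $r$ be real realization, for spaces and for complexes. On spaces it preserves colimits and finite products and inverts $\Aone$-equivalences. There is a natural map $Y(k)\to rY$. For periodic $E$, the map $E(k)\to rE$ is an equivalence. Indeed both sides commute with colimits, and the assertion holds for the generator $\TT^-=\bW\otimes\Lambda$.

\begin{lemma}\label{lem:real}
\begin{enumerate}
\item The functor $r$ preserves $n$-connected maps, and fiber sequences with connected base.
\item If $M$ is a periodic sheaf, then $K(M,n)(k)\simeq rK(M,n)$.
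\item For smooth $X$, the realization of $C(X)\to C(X)^+$ is the natural map $C_*(X(\R);\Lambda)\to C_*(X(\CC);\Lambda)^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right adjoint of $r$ preserves $n$-truncated maps, so $r$ preserves $n$-connected ones. If $Y\to Z'\to Z$ is a fiber sequence with $Z$ connected, then $Z'\to Z$ is the colimit of the map of bar constructions
\begin{equation}\label{eq:bar}
 Y\times(\Omega Z)^\bullet\longrightarrow(\Omega Z)^\bullet .
\end{equation}
The functor $r$ preserves this description, which proves (1).

The functor $c=rf_*f^*$ on spaces preserves finite products and sifted colimits. It sends a smooth affine scheme $X$ to $X(\CC)$, compatibly with disjoint unions, so it preserves all colimits. The underlying space of the free module $\Lambda[Y]$ is the coend of $\Lambda^n\times Y^n$ over finite sets. Thus $r$ and $c$ commute with free modules. Every connective complex is a sifted colimit of free modules, so $r$ commutes with passage to underlying spaces. This gives (2) and the identity $rf_*f^*C(X)=C_*(X(\CC);\Lambda)$. Taking invariants gives (3).
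\end{proof}

\section{Descent for birationally trivial objects}\label{sec:descent}

Let $\cE\subset\cD$ be the localizing subcategory generated by the objects $\TT\otimes C(X)$, with $X$ smooth. It is a tensor ideal, and its objects are called \emph{$1$-effective}. A map of spaces is a \emph{birational equivalence} if it becomes invertible on chains in $\cD/\cE$. These maps satisfy two-out-of-three and are closed under colimits and finite products. They include dense open immersions of smooth schemes, by purity applied to a smooth stratification of the complement. A space $Y$ is \emph{birationally trivial} if $Y\to *$ is a birational equivalence.

\begin{proposition}\label{prop:descent}
Let $E$ be $1$-effective, and let $k'/k$ be finite of degree invertible in $\Lambda$. If $E_{k'}=0$, then $E$ is periodic.
\end{proposition}

\begin{proof}
Put $E'=E\otimes\Cone(\rho)$. By Lemma~\ref{lem:T}(1), it lies in the localizing ideal generated by $\TT^+$. By Lemma~\ref{lem:T}(3), it then lies in the localizing subcategory generated by objects $C(\Spec k')\otimes N$. But
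\[
 \Hom(C(\Spec k')\otimes N,E')=\Hom(N_{k'},E'_{k'})=0
\]
for all $N$. Hence $E'=0$, and Lemma~\ref{lem:T}(2) applies.
\end{proof}

\begin{lemma}\label{lem:EM}
Let $M$ be a periodic sheaf and $n\ge0$. If $Z$ is pointed and connected and $Z'\to Z$ has fiber $K(M,n)$, then $Z'\to Z$ is a birational equivalence.
\end{lemma}

\begin{proof}
By \eqref{eq:bar} it suffices to show that $K(M,n)$ is birationally trivial. For a pointed space $Y$, let $\Psi(Y)$ be the underlying space of $M[n]\otimes\widetilde\Lambda[Y]$, formed before $\Aone$-localization. On sections this construction preserves sifted colimits. Hence $\Psi(Y)$ is the coend, over finite pointed sets $q_+$, of $K(M,n)^q\times Y^q$. So $\Psi$ preserves birational equivalences, and $\Psi(\Gm)$ is birationally trivial.

By Lemma~\ref{lem:T}(2), the composite
\[
 M\xrightarrow{\ \rho\ }M\otimes\widetilde\Lambda[\Gm]\to\Lm\bigl(M\otimes\widetilde\Lambda[\Gm]\bigr)
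\]
is an isomorphism. Thus $K(M,n)$ is a retract of $\Psi(\Gm)$.
\end{proof}

\begin{lemma}\label{lem:push}
Direct image along a finite field extension preserves $1$-effective objects.
\end{lemma}

\begin{proof}
Let $\widehat\Delta^n_F$ be the semilocalization of the algebraic simplex over $F$ at its vertices. Levine's identification of the slice and coniveau towers \cite[Theorem~7.1.1]{Lev08} gives $(s_0E)(F)=|E(\widehat\Delta_F^\bullet)|$. Hence $E$ is $1$-effective if and only if this complex is acyclic for every finitely generated $F/k$. If $F\otimes_kk'=\prod F_j$, then $\widehat\Delta^n_F\otimes_kk'=\coprod\widehat\Delta^n_{F_j}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:plus}
If $\Lambda=\Q$ and $E$ is $1$-effective, then $E^+\simeq\Mot(E)$ under $E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:push}, $E^+$ is $1$-effective. Let $F/k$ be finitely generated, and let $g:\Spec F'\to\Spec F$ be Galois with group $\Gamma$. The fiber $D$ of
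\[
 E^+_F\to(g_*E^+_{F'})^\Gamma
\]
is $1$-effective and vanishes over $F'$. It is periodic by Proposition~\ref{prop:descent}, so $D^+=0$. But both terms of the display are unchanged by $(-)^+$. Thus $D=0$, and each homology sheaf $M$ of $E^+$ satisfies $M(F)=M(F')^\Gamma$.

Let $X'\to X$ be a connected finite Galois cover of smooth schemes. An invariant section of $M(X')$ comes from $M(k(X))$. The obstruction to extending it over a point $x$ of codimension one lies in $M_{-1}(k(x))$ and dies in $M_{-1}(k(x'))$, for $x'$ above $x$. This restriction is injective, because $M_{-1}(\kappa)\subset M(\kappa(t))$ for every field $\kappa$. Since $M$ is unramified, the section descends to $X$.

A Nisnevich sheaf with finite Galois descent is an \'etale sheaf. For \'etale sheaves of $\Q$-vector spaces, Nisnevich and \'etale cohomology agree \cite[Proposition~14.23]{MVW}. Hence $E^+$ is \'etale-local and $\Aone$-local. Since $E\to E^+$ is an \'etale-local equivalence, $E^+$ is the \'etale $\Aone$-localization of $E$. By Ayoub's theorem \cite[Th\'eor\`eme~B.1]{Ay}, adding transfers is an equivalence on effective rational \'etale motives in characteristic zero. This localization is therefore $\Mot(E)$.
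\end{proof}

\begin{theorem}\label{thm:varieties}
Let $X$ be a smooth $k$-rational variety, with Suslin homology sheaves $\bH^{\mathrm S}_n(X;\Q)$. There are sheaves $B_n$ on $\Sper k$ and an exact sequence
\[
 \cdots\to\bW_{B_n}\to\bH^{\Aone}_n(X;\Q)\to\bH^{\mathrm S}_n(X;\Q)\to\bW_{B_{n-1}}\to\cdots .
\]
After one contraction it breaks into split short exact sequences. At the ordering given by an embedding $k\subset\R$, the stalk of $B_n$ is
\[
 H_{n+1}\bigl(X(\CC)/\theta,X(\R);\Q\bigr).
\]
\end{theorem}

\begin{proof}
The variety $X$ is birationally trivial, so $\widetilde C(X)$ is $1$-effective. Proposition~\ref{prop:plus} gives $C(X)^+=\Mot(X)$. The fiber of $C(X)\to C(X)^+$ is periodic by Lemma~\ref{lem:push} and Proposition~\ref{prop:descent}. Lemma~\ref{lem:real}(3) computes its stalks, and Lemma~\ref{lem:T}(4) gives the splitting.
\end{proof}

\section{Power maps}\label{sec:power}

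From now on $G$ is simply connected and semisimple, with absolute root system $\Phi$. Let $G'=R_{k[i]/k}G$ be the Weil restriction, with conjugation $g\mapsto\bar g$. Put
\[
 m=2\,|\Aut\Phi|^2 .
\]
When $G$ is split, we also allow $m=1$. Write $\psi_q(g)=g^q$.

\begin{lemma}\label{lem:power}
Let $H$ be $G$ or $G'$.
\begin{enumerate}
\item The endomorphism $\psi_m$ of $\widetilde C(H)$ is zero in $\cD/\cE$.
\item The map $\psi_m$ is trivial on $\piA_0(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is split, then $H$ is rational. It is also $\Aone$-connected, since the points of $G$ over a local ring are products of root elements. This settles the case $m=1$.

In general, let $V\subset H$ be the regular semisimple locus. The centralizers form a torus $\mathcal T$ over $V$. It is split by a connected Galois cover $V'\to V$ whose group embeds in $\Aut\Phi$ or in $\Aut\Phi\wr\Z/2$. The degree $e$ of this cover divides $m$, so it suffices to treat $\psi_e$.

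The scheme $N=R_{V'/V}\mathcal T_{V'}$ is dense and open in a vector bundle over $V$. Thus $N\to V$ is a birational equivalence, and any two of its sections agree in $\cD/\cE$. The norm map $N\to\mathcal T\to H$ carries the tautological section to $\psi_e|_V$ and the unit section to the constant map. This proves (1).

Put $\pi=\piA_0(H)$. By Choudhury \cite[Section~4]{Ch}, this sheaf is $\Aone$-invariant, and its sections over a connected smooth scheme inject into its generic stalk. Since $H\to\pi$ is an epimorphism, it suffices to show that $g^e$ is trivial in $\pi(F)$, where $g$ is the generic point and $F=k(H)$.

Put $T=\mathcal T_F$ and $F'=k(V')$. The torus $T_{F'}$ is the product of the images of the simple coroots. Each of its points over an $F'$-algebra is therefore a product of root elements, and is trivial in $\pi$. In particular we may assume $F'\ne F$. Every element of $F'^\times$ is a product of two primitive elements of $F'/F$. So $g^e=N_{F'/F}(g)$ is a product of elements $N_{F'/F}\lambda(a)$, with $\lambda$ a cocharacter of $T_{F'}$ and $a$ primitive. Consider
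\[
 \gamma(t)=N_{F'/F}\,\lambda\bigl(1+t(a-1)\bigr).
\]
This curve is defined on $\Aone_F-x$, where $x$ is the closed point below $t_0=(1-a)^{-1}$. The residue field of $x$ is $F'$. Removing the other conjugates of $t_0$ from $\Aone_{F'}$ gives a Nisnevich neighborhood of $x$. On the punctured neighborhood, $\gamma$ is a point of $T_{F'}$ and is trivial in $\pi$. Hence $\gamma$ glues with the trivial section to an element of $\pi(\Aone_F)$. Its values at $0$ and $1$ are $1$ and $N_{F'/F}\lambda(a)$, and they are equal.
\end{proof}

\begin{construction}\label{con:tel}
Put $\Lambda=\Z[1/2m]$, and define $\nu:G'\to G'$ by $\nu(g)=(g\bar g)^m$. Its restriction to $G\subset G'$ is $\psi_{2m}$. Let $\cX$ be the mapping telescope of $\psi_{2m}$ on $\Lm G$, and $\cY$ that of $\nu$ on $\Lm G'$. Let $\cF$ be the fiber of the induced map $\cX\to\cY$.
\end{construction}

Both telescopes are connected and birationally trivial, by Lemma~\ref{lem:power}. We have $\piA_n(G')=f_*f^*\piA_n(G)$, and $\nu$ acts on this sheaf by $y\mapsto m(y+\bar y)$. Consequently
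\begin{equation}\label{eq:XY}
 \pi_n\cX=\Pi_n:=\piA_n(G)\otimes\Lambda,\qquad \pi_n\cY=\Pi_n^+\qquad(n\ge1).
\end{equation}
In particular $\cX\to\cY$ is an equivalence over $k[i]$.

We also need a linear model of the rational homotopy sheaves. Let $x$ act on $\widetilde C(G)\in\cD(k,\Q)$ by $\psi_{2m}$, and put
\[
 P=\widetilde C(G)\otimes_{\Q[x]}\Q[x]_{(x-2m)} .
\]
This localization is a colimit, so it commutes with colimit-preserving functors.

\begin{lemma}\label{lem:P}
The complex $P$ is $1$-effective, and $\bH_n(P)\cong\piA_n(G)\otimes\Q$ for $n\ge1$.
\end{lemma}

\begin{proof}
The localization inverts $x$, so the first assertion follows from Lemma~\ref{lem:power}(1).

Apply the same localization to the reduced chains $\widetilde\Q[\Lm G]$, without $\Aone$-localizing them, and call the result $P'$. By Lemma~\ref{lem:power}(2), we may replace $\Lm G$ by its identity component. The stalks of that component are connected loop spaces. By Milnor--Moore \cite{MM}, their rational homology is the enveloping algebra of their rational homotopy. The map $\psi_{2m}$ acts by $(2m)^j$ on symmetrized products of $j$ primitive elements. So the Hurewicz map identifies $\piA_n(G)\otimes\Q$ with $\bH_n(P')$ for $n\ge1$, and $P'$ has no other homology. By (M1) and (M2), $P'$ is $\Aone$-local. Hence $P'=\Lm P'=P$.
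\end{proof}

\section{The Witt part and the compact dual}\label{sec:witt}

Let $k_0$ be the field of real algebraic numbers. A semisimple group over a real closed field descends to $k_0$, uniquely up to isomorphism. This defines the real form, and the space $S_\alpha$, attached to an ordering $\alpha$.

\begin{lemma}\label{lem:fiber}
The sheaves $\pi_n\cF$ are periodic for all $n\ge0$.
\end{lemma}

\begin{proof}
For a homomorphism of topological groups, the fundamental group of the source acts trivially on the relative homotopy groups. This property passes to filtered colimits, so it holds on the stalks of $\cX\to\cY$. By \eqref{eq:XY} and (M1), each $\pi_n\cF$ is a strictly $\Aone$-invariant sheaf of $\Lambda$-modules. For $n=0$ we mean the cokernel of $\Pi_1\to\Pi_1^+$.

Take the Moore--Postnikov tower
\[
 \cX\to\cdots\to Z_2\to Z_1\to Z_0=\cY .
\]
Each $Z_n$ is connected, and $Z_{n+1}\to Z_n$ has fiber $K(\pi_n\cF,n)$. Suppose that $\pi_j\cF$ is periodic for $j<n$. Then $Z_n$ is birationally trivial by Lemma~\ref{lem:EM}, and so is $\cX$. The cone of $C(\cX)\to C(Z_n)$ is therefore $1$-effective. It vanishes over $k(\sqrt{-1})$, so it is periodic by Proposition~\ref{prop:descent}. By the relative Hurewicz theorem on stalks and (M1), its homology sheaf in degree $n+1$ is $\pi_n\cF$. This completes the induction.
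\end{proof}

\begin{theorem}\label{thm:witt}
Let $G$ be simply connected and semisimple, and let $\Lambda=\Z[1/2m]$. There are sheaves $A_n$ on $\Sper k$, with stalks
\[
 (A_n)_\alpha=\bigl(\pi_{n+1}(S_\alpha)\otimes\Lambda\bigr)^\theta,
\]
and an exact sequence
\[
 \cdots\to\bW_{A_n}\to\Pi_n\to\Pi_n^+\xrightarrow{\ \partial\ }\bW_{A_{n-1}}\to\cdots\to\Pi_1^+\to0 .
\]
For $n,j\ge1$ it induces a decomposition $(\Pi_n)_{-j}\cong\bW_{A_n}\oplus(\Pi_n^+)_{-j}$, whose summands are the images of $e_-$ and $e_+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fiber} we can write $\pi_n\cF=\bW_{A_n}$. The sequence is the homotopy sequence of $\cF\to\cX\to\cY$, and the decomposition follows from Lemma~\ref{lem:T}(4). It remains to find the stalks and to see that $A_0=0$. Construction~\ref{con:tel} commutes with field extension, so we may assume $k=k_0$.

By Lemma~\ref{lem:real}(1), $r\cF$ is the fiber of the map between the telescopes of $G(\R)$ and $G(\CC)$. Thus $\pi_n(r\cF)$ is the colimit, along $\nu$, of
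\[
 \pi_{n+1}\bigl(G(\CC),G(\R)\bigr)=\pi_{n+1}(G_c,K)=\pi_{n+1}(S_\alpha).
\]
This is trivial for $n=0$, because $G(\CC)$ is simply connected and $G(\R)$ is connected \cite[Proposition~7.6]{PR}. For $n\ge1$, pointwise multiplication of maps of pairs induces addition, so $\nu$ acts by $m(1+\theta)$. The colimit is $(\pi_{n+1}(S_\alpha)\otimes\Lambda)^\theta$.

Lemma~\ref{lem:real} gives $\pi_0\cF(k_0)=\pi_0(r\cF)=0$, so $\cF$ is connected. Parts (1) and (2) of that lemma, applied along the Postnikov tower of $\cF$, now show that
\begin{equation}\label{eq:F}
 \cF(k_0)\xrightarrow{\ \sim\ }r\cF .
\end{equation}
This identifies the stalks. The same argument over $\R$ shows that \eqref{eq:square} is Cartesian.
\end{proof}

A split group is defined over $\Q$, so its sheaves $A_n$ are constant. Taking $m=1$ gives the following.

\begin{corollary}\label{cor:split}
Let $G$ be split, with compact dual $S$. For $n,j\ge1$,
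\[
 e_-\bigl(\piA_n(G)_{-j}[\tfrac12]\bigr)\cong\bW\otimes\pi_{n+1}(S)[\tfrac12]^\theta .
\]
\end{corollary}

\section{The rational homotopy sheaves}\label{sec:rational}

Let $T$ be a maximal torus, $W$ the Weyl group, and $d_1\le\dots\le d_\ell$ its degrees. Suppose first that $G$ is split and that $|W|$ is invertible in $\Lambda$. Put $R=\Sym(X^*(T)\otimes\Lambda)$. Then $CH^*(BG)\otimes\Lambda=R^W$ and $CH^*(G/B)\otimes\Lambda=R/(R^W_{>0})$; see \cite{Tot}. Looping polynomial generators of $R^W$ gives primitive classes
\[
 x_i\in H^{2d_i-1}(G,\Lambda(d_i)).
\]
For $I\subset\{1,\dots,\ell\}$ put $d_I=\sum_{i\in I}d_i$. The rational case of the next lemma is in \cite{Big}.

\begin{lemma}\label{lem:motive}
The products of the $x_i$ define an isomorphism
\[
 \Mot(G)\xrightarrow{\ \sim\ }\bigoplus_I\Lambda(d_I)[2d_I-|I|].
\]
\end{lemma}

\begin{proof}
We may take $k=\Q$. Both sides are finite Tate motives, so it suffices to compare their slices. As $G\to G/T$ is a torus torsor and $\Mot(G/T)=\Mot(G/B)$, the slices of $\Mot(G)$ are dual to the weight pieces of the Koszul complex $CH^*(G/B)\otimes\bigwedge X^*(T)\otimes\Lambda$; see \cite{HK}. Its homology is $\operatorname{Tor}^R(R/(R^W_{>0}),\Lambda)$. This is an exterior algebra on classes of weight $d_i$ and degree $2d_i-1$. So the slices of the two sides have free cohomology of the same rank in each weight and degree, and the total rank is $2^\ell$.

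By Borel \cite{Bo53}, $H^*(G(\CC);\Lambda)$ is exterior on the realizations of the $x_i$. Hence the spectral sequence from the slices to Betti cohomology degenerates, by rank. Our map induces a bijection on Betti cohomology that respects the resulting filtrations. Corresponding steps of these filtrations are saturated submodules of equal rank, so the map is bijective on each step. It is therefore bijective on the graded pieces.
\end{proof}

Now let $G$ be arbitrary. Let $V_d$ be the degree $d$ part of the space of indecomposables of $\Sym(X^*(T_{\bar k})\otimes\Q)^W$. It is a Galois representation independent of $T$, and we regard it as an Artin motive. Gross's motive of $G$ is $\bigoplus V_d(1-d)$.

We recall Borel's theorem \cite{Bo74} in the form given in \cite[Section~1]{DG}. Let $F$ be a number field and $d\ge2$. Then $H^j(F,\Q(d))=0$ for $j\ne1$, and the regulator is a natural isomorphism
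\begin{equation}\label{eq:borel}
 H^1(F,\Q(d))\otimes\R\cong\Bigl(\bigoplus_{F\to\CC}\R(d-1)\Bigr)^{\mathrm{Gal}(\CC/\R)} .
\end{equation}

\begin{theorem}\label{thm:rational}
Let $G$ be a simply connected semisimple group over a field of characteristic zero. For every $n\ge1$ there is an exact sequence
\[
 0\to\bW_{A_n}\otimes\Q\to\piA_n(G)\otimes\Q\to
 \bigoplus_{d\ge2}\bH^{2d-1-n}\bigl(V_d^\vee(d)\bigr)\to0 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:P} and Proposition~\ref{prop:plus},
\[
 \Pi_n^+\otimes\Q=\bH_n(P^+)=\bH_n(\Mot(P)).
\]
Let $k'$ be a Galois splitting field of $G$. Looping kills decomposable classes, so it defines equivariant maps $V_d\to H^{2d-1}(G_{k'},\Q(d))$. They descend to a morphism
\[
 u:\Mot(\widetilde C(G))\to\bigoplus_dV_d^\vee(d)[2d-1].
\]
The classes are primitive, so $u\psi_{2m}=2m\,u$, and $u$ factors through $\Mot(P)$. Over $k'$, the map $\psi_{2m}$ acts by $(2m)^{|I|}$ on the summand indexed by $I$ in Lemma~\ref{lem:motive}. So $\Mot(P)_{k'}$ is the sum of the terms with $|I|=1$. The induced map from $\Mot(P)$ is thus an isomorphism over $k'$, and hence over $k$. This identifies the third term.

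It remains to show that the boundary $\partial$ of Theorem~\ref{thm:witt} is rationally zero. A section of a periodic sheaf vanishes if it vanishes at all points with values in real closed fields. We may therefore assume that $k$ is real closed, and then that $k=k_0$. Now a section of $\bW_{A_{n-1}}$ over a smooth scheme $X$ is a locally constant function on $\Sper X$, in which $X(k_0)$ is dense. So it suffices to treat sections over $k_0$.

By Borel's theorem, $\Pi_n^+(k_0)\otimes\Q=0$ for odd $n$. By \eqref{eq:F}, the boundary over $k_0$ factors through $\pi_n(r\cY)$. This is a summand of $\pi_n(G(\CC))\otimes\Lambda$, which is torsion for even $n$. Hence $\partial\otimes\Q=0$.
\end{proof}

\section{Matsumoto's theorem in higher degrees}\label{sec:number}

Let $F$ be a number field and $G$ a simply connected semisimple $F$-group. Put $\cG=(\Lm G)(F)$. This is a loop space with homotopy groups $\piA_n(G)(F)$, and it receives a homomorphism from the discrete group $G(F)$. Weil restriction changes neither $G(F)$ nor $\cG$. In the proofs we therefore assume $F=\Q$, and we write $S=G_c/K$.

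We need two classical results. The theorem of Borel--Yang \cite[Theorem~2.1]{BoY}, together with the K\"unneth formula and the van Est isomorphism, gives
\begin{equation}\label{eq:BY}
 H^*(S,\R)\cong H^*_{\mathrm{ct}}(G(\R),\R)\xrightarrow{\ \sim\ }H^*(G(\Q),\R).
\end{equation}
The first isomorphism is natural. Up to nonzero scalars in each degree, it matches the characteristic classes of $G_c\to S$ with those defined by $BG(\R)\simeq BK$.

Next, let $\mathfrak P=\mathfrak P^+\oplus\mathfrak P^-$ be the primitive part of $H^*(G_c,\R)$, split into eigenspaces of $\theta$. Cartan's model of $S$ is
\[
 \mathcal M=\Bigl(H^*(BK,\R)\otimes\bigwedge\mathfrak P,\ \delta\Bigr),
\]
where $\delta$ is a $\theta$-equivariant transgression followed by restriction to $BK$. One has $\delta\mathfrak P^-=0$ and $H^*(S,\R)=\mathcal A\otimes\bigwedge\mathfrak P^-$, where $\mathcal A$ is the image of $H^*(BK,\R)$ \cite[Chapters~X and~XI]{GHV}. In particular $H^*(S,\R)$ is generated over $\mathcal A$ by any classes whose pullbacks to $G_c$ form a basis of $\mathfrak P^-$.

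\begin{lemma}\label{lem:count}
Let $Z$ be the universal cover of $B\cG$. Then $Z\to B\cG$ is a rational homology equivalence, and $\dim\pi_n(Z)\otimes\Q=\dim\pi_n(S)\otimes\Q$ for all $n$.
\end{lemma}

\begin{proof}
The group $\pi_0\cG$ is a quotient of $G(\Q)$. By Lemma~\ref{lem:power}(2), the kernel contains all $m$-th powers, so it is noncentral in each $\Q$-simple factor. By Margulis's normal subgroup theorem \cite[Theorem~9.8]{PR}, it has finite index.

Theorem~\ref{thm:rational} shows that $\piA_n(G)(\Q)\otimes\Q$ injects into $\piA_n(G)(\R)\otimes\Q$. The connected Lie group $G(\R)$ is generated by $m$-th powers, so $\piA_0(G)(\R)$ is trivial. Thus the finite group $\pi_0\cG$ acts trivially on $\pi_*(Z)\otimes\Q$. Its action on $H_*(Z,\Q)$ is then unipotent, hence trivial. This proves the first assertion.

By Theorem~\ref{thm:rational},
\[
 \dim\pi_n(Z)\otimes\Q=\dim(\pi_n(S)\otimes\Q)^\theta+\sum_d\dim H^{2d-n}(\Q,V_d^\vee(d)).
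\]
By Borel's theorem, the term indexed by $d$ contributes only when $n=2d-1$. By \eqref{eq:borel}, it then contributes the multiplicity of the eigenvalue $(-1)^{d-1}$ of complex conjugation $\sigma$ on $V_d$.

On $\mathfrak P^{2d-1}\cong V_d\otimes\R$, the involution $\theta$ acts by $(-1)^d\sigma$. The sum is therefore the dimension of $\mathfrak P^-$ in degree $n$. Since $\theta$ acts trivially on $K$, this is also the dimension of the $(-1)$-eigenspace of $\theta$ on $\pi_n(S)\otimes\Q$.
\end{proof}

Write $\mathcal A_{\mathrm{PL}}$ for Sullivan's polynomial forms with real coefficients.

\begin{lemma}\label{lem:model}
There is a map of commutative differential graded algebras $\mathcal M\to\mathcal A_{\mathrm{PL}}(B\cG)$ whose composite with restriction to $BG(\Q)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Real realization gives $\kappa:B\cG\to BG(\R)\simeq BK$, extending the natural map on $BG(\Q)$. A representation $\tau:G_\CC\to SL_N$ gives a map
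\[
 B\cG\to B(\Lm SL)(\CC)\simeq BSL(\CC)^+ ,
\]
where the equivalence is homotopy invariance of $K$-theory. The target has the cohomology of the discrete group $SL(\CC)$. We use this in two ways.

First, real Chern classes vanish on that discrete group. The Chern classes of representations generate $H^*(BG_c,\R)$, so $\kappa^*$ kills the image of $H^{>0}(BG_c,\R)$. In particular it kills $\delta\mathfrak P^+$.

Second, a primitive class $z\in H^*(SU,\R)$ defines a Borel class of $SL(\CC)$, and so a class $b_{\tau,z}\in H^*(B\cG,\R)$. By naturality of \eqref{eq:BY}, its restriction to $G(\Q)$ corresponds to the pullback of $z$ along the map of compact duals
\[
 S\to SU(N),\qquad gK\mapsto\tau\bigl(g\,\theta(g)^{-1}\bigr).
\]
The further pullback to $G_c$ is $\tau^*z-\theta\tau^*z$. The classes $\tau^*z$ span $\mathfrak P$, so these differences span $\mathfrak P^-$.

Send the polynomial generators of $H^*(BK,\R)$ to closed forms representing their images under $\kappa^*$. Send each element $y$ of a basis of $\mathfrak P^+$ to a form whose differential is the image of $\delta y$. Send a basis of $\mathfrak P^-$ to closed forms representing the corresponding combinations of the $b_{\tau,z}$. This defines the map. After restriction to $BG(\Q)$, its image in cohomology contains algebra generators of \eqref{eq:BY}. The composite is thus a surjection between cohomology algebras of the same finite dimension.
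\end{proof}

\begin{theorem}\label{thm:number}
For a simply connected semisimple group $G$ over a number field $F$, the map $BG(F)\to B(\Lm G)(F)$ is a rational homology equivalence.
\end{theorem}

\begin{proof}
Let $\mathcal N_S$ and $\mathcal N_Z$ be the real minimal models of $S$ and $Z$. By Lemmas~\ref{lem:count} and~\ref{lem:model}, they are also the minimal models of $\mathcal A_{\mathrm{PL}}(BG(\Q))$ and $\mathcal A_{\mathrm{PL}}(B\cG)$. The restriction map $\mathcal N_Z\to\mathcal N_S$ has a right homotopy inverse, so it is surjective on indecomposables. By Lemma~\ref{lem:count}, the indecomposables have the same finite dimension in each degree. Hence the restriction map is an isomorphism.
\end{proof}

If $G$ is split, then $G(F)$ is perfect and $\cG$ is connected. Moreover $\cG\simeq G(F[\Delta^\bullet])$ by \cite{AHW}. The Whitehead theorem gives the following.

\begin{corollary}\label{cor:matsumoto}
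For split $G$ over a number field $F$, the map $BG(F)^+\to BG(F[\Delta^\bullet])$ is a rational homotopy equivalence. In particular, for all $n\ge1$,
\[
 \pi_{n+1}\bigl(BG(F)^+\bigr)\otimes\Q\cong\piA_n(G)(F)\otimes\Q .
\]
\end{corollary}

\section{Regular primes}\label{sec:regular}

In this section $k$ is not formally real, and $G$ is split, simple and simply connected, with Coxeter number $h=d_\ell$. Let $p>h$ be a prime and $\Lambda=\Z_{(p)}$. Then $|W|=\prod d_i$ is invertible in $\Lambda$. We use the localization of spaces constructed in \cite{AFH}, and put $S_d=(\A^d-0)_{(p)}$.

Call an object of $\cD$ \emph{Tate} if it lies in the localizing subcategory generated by the $\TT^{\otimes j}$, $j\ge0$. The Bruhat strata of $G$ are products of an affine space and a split torus, with trivial normal bundles \cite[Section~3]{LL}. So $C(G)$ is Tate.

\begin{lemma}\label{lem:tate}
If $E$ is Tate and $n$-connective, then $\bH_n(E)\to\bH_n(\Mot(E))$ is an isomorphism. Hence a bounded below Tate object is $n$-connective if its motive is.
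\end{lemma}

\begin{proof}
Take $n=0$. The groups $\Hom(\TT^{\otimes j}[i],E)=\bH_i(E)_{-j}(k)$ vanish for $i<0$. Attaching cells therefore builds $E$ from objects $\TT^{\otimes j}[i]$ with $i\ge0$. Both functors are right exact and preserve sums, so it suffices to treat $E=\TT^{\otimes j}$ with $j\ge1$. The map is then $\bK_j^{\mathrm{MW}}\otimes\Lambda\to\bK_j^{\mathrm M}\otimes\Lambda$. It is an isomorphism because a power of two annihilates $W(k)$.
\end{proof}

\begin{theorem}\label{thm:regular}
If $k$ is not formally real and $p>h$, there is an $\Aone$-equivalence
\[
 G_{(p)}\simeq\prod_{i=1}^{\ell}(\A^{d_i}-0)_{(p)} .
\]
\end{theorem}

\begin{proof}
By \cite{AFH}, $(SL_h)_{(p)}\simeq\prod_{e=2}^hS_e$. So each $S_e$ with $e\le h$ is an $H$-space. For $3\le d\le h$, the sheaf $\piA_{d-2}(S_e)$ is a summand of $\piA_{d-2}(SL_h)\otimes\Lambda$, which by stability is the Quillen $K$-theory sheaf $\bK_{d-1}\otimes\Lambda$. It follows that
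\begin{equation}\label{eq:vanish}
 \piA_{d-2}(S_e)_{-d}=0 .
\end{equation}

We construct pointed maps $\phi_i:S_{d_i}\to G_{(p)}$ such that $\phi_i^*x_i$ is the fundamental class and $\phi_i^*x_j=0$ for $j\ne i$. When $d_j\ne d_i$ this vanishing is automatic, since $H^{2a}(k,\Lambda(a))=0$ for $a\ne0$. For $d_1=2$, Lemmas~\ref{lem:motive} and~\ref{lem:tate} give
\[
 \piA_1(G_{(p)})=\bH_1(C(G))=\bK_2^{\mathrm M}\otimes\Lambda,
\]
and $\phi_1$ is the generator of the double contraction.

Let $d>2$, and suppose that $\phi_i$ has been constructed whenever $d_i<d$. Multiplying these maps gives
\[
 Q=\prod_{d_i<d}S_{d_i}\longrightarrow G_{(p)} .
\]
The $x_i$ are primitive, so on motives this is the inclusion of the summands of Lemma~\ref{lem:motive} with $I\subset\{i:d_i<d\}$. The summand indexed by $I$ is $(d_I-|I|)$-connective. By Lemma~\ref{lem:tate}, the relative $\Aone$-homology vanishes below degree $d-1$, and
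\[
 \bH^{\Aone}_{d-1}(G_{(p)},Q)=\bigoplus_{d_i=d}\bK_d^{\mathrm M}\otimes\Lambda .
\]

The map $Q\to G_{(p)}$ is an isomorphism on $\piA_1$. Each relative homotopy sheaf is an extension of a subsheaf of $\piA_{n-1}(Q)$ by a quotient of $\piA_n(G_{(p)})$. These two sheaves are strictly $\Aone$-invariant, and $\piA_1(Q)$ acts trivially on them. So the first nonzero relative homotopy sheaf has a nonzero strictly $\Aone$-invariant quotient with trivial action. By the Hurewicz theorem and (M1), its largest such quotient is the relative $\Aone$-homology sheaf.

The relative homotopy sheaves therefore vanish below degree $d-1$, and
\[
 \piA_{d-1}(G_{(p)},Q)\to\bH^{\Aone}_{d-1}(G_{(p)},Q)
\]
is onto. Contract $d$ times and evaluate at $k$. The standard basis of $\bigoplus_{d_i=d}\Lambda$ lifts to relative homotopy classes. By \eqref{eq:vanish} these lift further to $\piA_{d-1}(G_{(p)})_{-d}(k)$. This gives the maps $\phi_i$ with $d_i=d$.

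Once all the $\phi_i$ are constructed, their product is an isomorphism on motives. The same argument shows that all its relative homotopy sheaves vanish.
\end{proof}

The hypothesis on $k$ is needed. Over $\R$, the real realization of the right side has a $p$-local circle as a factor, whereas $\pi_1(K)$ is finite outside symplectic type.

\section{Examples}\label{sec:examples}

\subsection{Rank one}

For $SL_2$ we have $S=S^2$, and $\theta$ is a rotation. By Corollary~\ref{cor:split}, the Witt part of $\piA_n(SL_2)_{-j}[\frac12]$ is $\bW\otimes\pi_{n+1}(S^2)[\frac12]$. For $n=1$ this recovers the Witt part of $\bK_2^{\mathrm{MW}}$. For $n=5$ it is $\bW/3$.

Let $G=SL_1(D)$, with $D$ a quaternion algebra. Then $S_\alpha$ is $S^2$ if $D$ splits at $\alpha$, and a point otherwise. So $\piA_n(G)\otimes\Q=\bH^{3-n}(\Q(2))$ for $n\ge3$. For $n=1,2$ there is an additional Witt sheaf of rank one, supported on the orderings that split $D$.

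\subsection{Exceptional groups}

For the split exceptional groups, the rational cohomology of $S$ is classical \cite{Tak}. In the degrees listed in the last column, the first term of Theorem~\ref{thm:rational} is one copy of $\bW\otimes\Q$. In all other degrees it is zero.
\[
\begin{array}{lll}
\toprule
G&\text{weights }d_i&\text{Witt degrees }n\\
\midrule
G_2&2,6&3,10\\
F_4&2,6,8,12&3,7,14,22\\
E_6&2,5,6,8,9,12&7,22\\
E_7&2,6,8,10,12,14,18&5,7,9,13,18,22,26,34\\
E_8&2,8,12,14,18,20,24,30&7,11,15,19,34,38,46,58\\
\bottomrule
\end{array}
\]
All weights of $E_8$ are even. By Borel's theorem, $\piA_n(E_8)(\Q)$ has rank one in the eight listed degrees and is torsion in all others.

\subsection{The projective plane}

The quotient $\mathbb P^2(\CC)/\theta$ has the rational homology of $S^4$, and $\mathbb P^2(\R)$ has that of a point. By Theorem~\ref{thm:varieties}, the contraction of $\bH_3^{\Aone}(\mathbb P^2;\Q)$ contains $\bW\otimes\Q$ as a summand. The cellular complex of \cite{MS} stops in degree two, so over a formally real field it misses this class.

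\appendix
\section{Dictionary between the three spaces}

The table records the fiber sequence of Construction~\ref{con:tel} and its realization at an ordering $\alpha$.
\[
\begin{array}{ccc}
\toprule
\text{space}&\text{homotopy sheaf in degree }n&\pi_n\text{ of the real realization}\\
\midrule
\cF&\bW_{A_n}&(\pi_{n+1}(S_\alpha)\otimes\Lambda)^\theta\\[1mm]
\cX&\piA_n(G)\otimes\Lambda&\pi_n(K)\otimes\Lambda\\[1mm]
\cY&(\piA_n(G)\otimes\Lambda)^+&(\pi_n(G_c)\otimes\Lambda)^\theta\\
\bottomrule
\end{array}
\]
The first space is determined by its realizations. The homotopy sheaves of the third are rationally motivic cohomology sheaves, but its real realization is nontrivial. This is why the Witt part is governed by $G_c/K$ and not by $K$.

\end{document}
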